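\documentclass[12pt]{article}
\usepackage{latexsym, amsmath, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\adL}{\mathrm{ad}_{\Lambda}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\oomega}{\overline\omega}
\newcommand{\orho}{\overline\rho}
\newcommand{\oC}{{\overline C}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liec}{\mathfrak{c}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\liev}{\mathfrak{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\hfill \rule{2.3mm}{2.3mm} \vspace{0.2in}}

\begin{document}
\title{\bf Degeneracy of Poisson Spectral Sequences \\ on Complex Nilmanifolds}
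\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Fino and Poon proved that a nilmanifold with an abelian complex structure carries a non-zero holomorphic Poisson structure whose spectral sequence degenerates at $E_2$. We study the same problem for arbitrary invariant complex structures. Degeneracy at $E_1$ can be achieved on every 2-step nilmanifold, and on every nilmanifold whose Lie algebra has a center other than a complex line. Degeneracy at $E_2$ can be achieved on a larger class, which contains all abelian complex structures and all threefolds.

The statement does not extend to all nilmanifolds, whichever level replaces $E_2$. For each $r$ we construct a 3-step nilmanifold on which every non-zero holomorphic Poisson structure has non-zero differentials $d_1,\dots,d_{r+1}$.
\end{abstract}

\section{Introduction}

The cohomology of a holomorphic Poisson structure is the total cohomology of a bi-complex \cite{LSX}. It is therefore the limit of a spectral sequence which starts from the Dolbeault cohomology of polyvector fields. The level at which this sequence degenerates measures how far Poisson cohomology is from these classical invariants.

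On nilmanifolds, the question has been studied mostly for abelian complex structures. After the work of Chen, Grandini and Poon on the 2-step case \cite{CGP}, Chen, Fino and Poon showed that every nilmanifold with an abelian complex structure has a non-zero holomorphic Poisson structure whose spectral sequence degenerates at $E_2$ \cite[Theorem 2]{CFP}. Still for abelian complex structures, Poon \cite{Poon} and Poon and Simanyi \cite{PS1, PS2} characterized degeneracy at $E_1$ for a natural class of Poisson structures by the $\dbar$-exactness of a single element.

Two of the ingredients of \cite{CFP} are available for every invariant complex structure. Cavalcanti and Gualtieri constructed a non-zero invariant holomorphic Poisson structure \cite[Theorem 5.1]{CG}, and Hasegawa, Sillari and Tomassini recently proved that invariant forms compute Dolbeault cohomology \cite{HST}. It is natural to ask whether the word ``abelian'' can simply be deleted from the theorem of Chen, Fino and Poon.

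We answer this question. Theorem \ref{positive} extends their result to all invariant complex structures outside one special configuration, in which the center of the Lie algebra is a complex line whose $(1,0)$-part lies in $[\lieg^{1,0},\lieg^{1,0}]$. It improves $E_2$ to $E_1$ whenever the center is not a complex line, and also on every 2-step nilmanifold. Theorem \ref{negative} shows that the special configuration cannot be included. On 3-step nilmanifolds there is no bound at all on the level of degeneracy, even for the best choice of a non-zero Poisson structure. The step restriction in Theorem \ref{positive} is thus optimal. One may compare Theorem \ref{negative} with the examples of Bigalke and Rollenske for the Fr\"olicher spectral sequence \cite{BR}. The additional difficulty here is that all Poisson structures on one manifold must be treated at once.

Our method is to conjugate the Poisson differential by an automorphism of the algebra of invariant objects. Either it becomes $\dbar$, or the spectral sequence is reduced to the multiplication by two classes $\sigma$ and $\kappa$ in a finite-dimensional algebra. In the second case we use the bivectors of \cite{CFP}, and their idea of splitting off the central $(0,1)$-form. For abelian complex structures $\sigma$ vanishes, and $\kappa$ is the obstruction found in \cite{Poon, PS1, PS2}. The late differentials in Theorem \ref{negative} come from the interaction of the two classes.

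\section{The Poisson spectral sequence}

Let $M$ be a compact complex manifold, and let $\Theta^p$ be its sheaf of holomorphic $p$-vector fields. Put
\[
\cA^{p,q}=C^\infty(M, TM^{p,0}\otimes TM^{*(0,q)}).
\]
A holomorphic Poisson structure is an element $\Lambda$ of $\cA^{2,0}$ with $\dbar\Lambda=0$ and $[\Lambda,\Lambda]=0$. The Schouten bracket $\adL=[\Lambda,-]$ and the operator $\dbar$ are anti-commuting differentials of bi-degrees $(1,0)$ and $(0,1)$. Both are derivations of the exterior product.

\begin{definition}
The Poisson cohomology $H^\bullet_\Lambda(M)$ is the cohomology of $\dbar_\Lambda=\dbar+\adL$. The spectral sequence $(E_r,d_r)$ of $\Lambda$ is the one given by the filtration by $p$. It degenerates at $E_r$ if $d_\ell=0$ for all $\ell\geq r$.
\end{definition}

We have $E_1^{p,q}=H^q(M,\Theta^p)$. Multiplying $\cA^{p,q}$ by $t^p$ identifies the spectral sequences of $\Lambda$ and $t\Lambda$ for $t\neq 0$.

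\section{Nilmanifolds with invariant complex structures}

A complex nilmanifold is a quotient $M=\Gamma\backslash G$ of a simply connected nilpotent Lie group by a lattice, with a left-invariant complex structure $J$. Let $\lieg$ be the Lie algebra of $G$ and let $\liec$ be its center. Both $\lieg^{1,0}$ and $\lieg^{0,1}$ are subalgebras of $\lieg_\CC$, and $J$ is called abelian when they are abelian. By a \emph{complex line} in $\lieg$ we mean a $J$-invariant subspace of real dimension two.

The invariant elements of $\cA$ form the exterior algebra
\[
\cB=\wedge^\bullet(\lieg^{1,0}\oplus\lieg^{*(0,1)}).
\]
By \cite[Theorem 1.1]{HST}, on every complex nilmanifold the inclusion of invariant forms induces an isomorphism in Dolbeault cohomology in all bi-degrees. When $J$ preserves the rational structure of $\lieg$ defined by $\Gamma$, this is an earlier theorem of Console and Fino \cite{CF}. Only the latter case is needed for Theorem \ref{negative} and the examples.

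There is an invariant holomorphic volume form on $M$ \cite[Theorem 2.7]{BDV}, and contraction with it identifies polyvector fields with forms. Hence $\cB\subset\cA$ induces an isomorphism in $\dbar$-cohomology. In particular, every holomorphic bivector field is invariant. It also follows that the algebra $H^\bullet_\Lambda(M)$ and all $(E_r,d_r)$ with $r\geq 1$ may be computed in $\cB$. We do so from now on.

Our results are the following.

\begin{theorem}\label{positive}
Let $M$ be a complex nilmanifold of complex dimension $n\geq 2$.
\begin{enumerate}
\item Suppose that $\liec$ is not a complex line, or that $\lieg$ is 2-step nilpotent, or that $[\lieg^{1,0},\lieg^{0,1}]=0$. Then $M$ has a non-zero holomorphic Poisson structure $\Lambda$ whose spectral sequence degenerates at $E_1$. Moreover, there is an isomorphism of graded algebras under the exterior product
\[
H^\bullet_\Lambda(M)\cong\oplus_{p,q}H^q(M,\Theta^p).
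\]
\item Suppose that $\liec$ is a complex line, and that either $\liec^{1,0}\not\subset[\lieg^{1,0},\lieg^{1,0}]$ or $n\leq 3$. Then $M$ has a non-zero holomorphic Poisson structure whose spectral sequence degenerates at $E_2$.
\end{enumerate}
\end{theorem}

An abelian complex structure has $[\lieg^{1,0},\lieg^{1,0}]=0$, so this theorem contains \cite[Theorem 2]{CFP}.

\begin{theorem}\label{negative}
For every $r\geq 1$ there is a 3-step complex nilmanifold of complex dimension $81r+1$ with the following property. Its holomorphic Poisson structures form a vector space of dimension $27r$, and for every non-zero one the differentials $d_1,d_2,\dots,d_{r+1}$ are all non-zero.
\end{theorem}

\section{Normal forms of the Poisson differential}

For $W\in\lieg_\CC$, write $W=W'+W''$ for the decomposition into types $(1,0)$ and $(0,1)$. We use the same notation for 1-forms, and often omit the symbol $\wedge$. Let $\{Y_j\}$ be a basis of $\lieg^{0,1}$ with dual basis $\{\oomega_j\}$. For $X,V\in\lieg^{1,0}$ and $\oomega\in\lieg^{*(0,1)}$,
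\begin{equation}\label{basic}
\begin{gathered}
\dbar X=\sum_j\oomega_j\wedge[Y_j,X]', \qquad \dbar\oomega=(d\oomega)^{0,2},\\
\ad_X\oomega=\iota_Xd\oomega,\qquad \ad_{X\wedge V}=X\wedge\ad_V-V\wedge\ad_X.
\end{gathered}
\end{equation}
Since $\lieg^{0,1}$ is a subalgebra, $\dbar W'=\sum_j\oomega_j\wedge[Y_j,W]'$ for all $W\in\lieg_\CC$.

For $Y\in\lieg^{0,1}$, let $\iota_Y$ be the contraction on $\cB$ and put $L_Y=\dbar\iota_Y+\iota_Y\dbar$. The derivation $\theta_W=\ad_{W'}+L_{W''}$ acts on generators by
\begin{equation}\label{theta}
\theta_WX=[W,X]',\qquad (\theta_W\oomega)(Y)=\oomega([Y,W]).
\end{equation}

If $N$ is a derivation of $\cB$ of bi-degree $(1,-1)$, then $e^N$ is an automorphism of the filtered graded algebra $\cB$. Call two differentials \emph{equivalent} if they are conjugate under a product of such automorphisms. Equivalent differentials have isomorphic spectral sequences and cohomology algebras. We will use the identity
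\begin{equation}\label{conjugation}
e^{-N}De^N=D+[D,N]\qquad\mbox{whenever}\qquad [[D,N],N]=0.
\end{equation}

\begin{lemma}\label{homotopy}
Let $Z$ be central in $\lieg_\CC$ and let $W\in\lieg_\CC$. Put $\Lambda=Z'\wedge W'$ and $N=Z'\iota_{W''}-W'\iota_{Z''}$. Then
\[
\adL-[\dbar,N]=Z'\theta_W+(\dbar W')\iota_{Z''}.
\]
\end{lemma}
\bproof
For $X\in\lieg^{1,0}$ and $Y\in\lieg^{0,1}$ we have $[\dbar,X\iota_Y]=(\dbar X)\iota_Y-XL_Y$. By (\ref{basic}), the left hand side is therefore
\[
Z'\theta_W-W'\theta_Z-(\dbar Z')\iota_{W''}+(\dbar W')\iota_{Z''}.
\]
As $Z$ is central, $\theta_Z=0$ and $\dbar Z'=0$.
\eproof

\begin{proposition}\label{not a line}
If $\liec$ is not a complex line, there is a non-zero invariant holomorphic Poisson structure $\Lambda$ such that $\dbar_\Lambda$ is equivalent to $\dbar$.
\end{proposition}
\bproof
Fix a non-zero $Z\in\liec$. We first find $W\in\lieg$ outside the span of $Z$ and $JZ$, and $\lambda\in\lieg^*$, such that
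\[
[X,W]=\lambda(X)Z\qquad\mbox{for all } X\in\lieg.
\]
If $\dim\liec\geq 2$, the hypothesis allows us to take $W\in\liec$ and $\lambda=0$. If $\dim\liec=1$, let $W$ represent a non-zero central element of $\lieg/\liec$. Suppose that $W$ lies in the span of $Z$ and $JZ$. Then $[X,JZ]=\mu(X)Z$ for some $\mu\in\lieg^*$. The vanishing of the Nijenhuis tensor on $(X,Z)$ reads $\mu(JX)Z-\mu(X)JZ=0$. So $\mu=0$ and $JZ$ is central, a contradiction.

The vectors $Z'$ and $W'$ are independent, so $\Lambda=Z'\wedge W'$ is non-zero. It is holomorphic because $\dbar Z'=0$ and $\dbar W'=\lambda''\wedge Z'$.

Since $Z$ is central, $[Z'',W']=[W',Z']$. This vector has type $(1,0)$, so it equals $[Z'',W]'=\lambda(Z'')Z'$. The adjoint action of $W'$ is nilpotent, which forces $\lambda(Z'')=0$. Hence $Z''$ commutes with $W'$ and $W$, and so with $W''$. The same is then true of $Z'=Z-Z''$:
\begin{equation}\label{commute}
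[Z',W']=[Z'',W']=[Z',W'']=0.
\end{equation}
In particular, $\Lambda$ is Poisson.

By (\ref{theta}), $\theta_WX=-\lambda(X)Z'$ and $\theta_W\oomega=\oomega(Z'')\lambda''$. Thus $Z'\theta_W=Z'\lambda''\iota_{Z''}$, which cancels $(\dbar W')\iota_{Z''}$. Lemma \ref{homotopy} gives $\adL=[\dbar,N]$.

It remains to see that the derivation $[\adL,N]$ is zero. It vanishes on $\lieg^{1,0}$ for degree reasons. For $\oomega\in\lieg^{*(0,1)}$, the vector $N\oomega$ lies in the span of $Z'$ and $W'$, so $\adL N\oomega=0$. Finally, by (\ref{commute}),
\[
N\adL\oomega=\bigl(\oomega([W',Z''])-\oomega([Z',W''])\bigr)\Lambda=0.
\]
Now (\ref{conjugation}) gives $e^{-N}\dbar e^N=\dbar_\Lambda$.
\eproof

Next we consider the following data. Let $C\in\lieg^{1,0}$ be a non-zero central element of $\lieg_\CC$, and let $\rho$ be an invariant $(1,0)$-form with $\rho(C)=1$. Let $W\in\lieg_\CC$ satisfy
\begin{equation}\label{data}
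[\lieg_\CC,W]\subset\CC C\oplus\CC\oC,\qquad W'\notin\CC C.
\end{equation}
Define a $(0,1)$-form $\beta$, and two elements of $\cB$, by
\begin{equation}\label{sigma kappa}
\beta(Y)=\orho([Y,W])\quad (Y\in\lieg^{0,1}),\qquad \kappa=C\wedge\beta,\qquad\sigma=\dbar\orho.
\end{equation}
By the Jacobi identity, $W$ commutes with $[\lieg,\lieg]$. Hence $\dbar\beta=0$ and $\dbar\kappa=0$. Note also that $L_\oC=0$, and that $\iota_\oC\kappa=\iota_\oC\sigma=0$.

\begin{proposition}\label{line}
The bivector $\Lambda=C\wedge W'$ is a non-zero holomorphic Poisson structure, and $\dbar_\Lambda$ is equivalent to $\dbar+\kappa\iota_\oC$. If $\kappa=\dbar X$ for some $X\in\lieg^{1,0}$, then $\dbar_\Lambda$ is equivalent to $\dbar$.
\end{proposition}
\bproof
The vector $C$ is central and $\dbar W'$ is divisible by $C$. So $\Lambda$ is holomorphic and Poisson. By (\ref{theta}), $C\wedge\theta_WX=0$ for $X\in\lieg^{1,0}$, and $\theta_W\oomega=\oomega(\oC)\beta$. Therefore $C\theta_W=\kappa\iota_\oC$. Lemma \ref{homotopy}, with $Z=C$ and $N=C\iota_{W''}$, gives
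\[
\dbar_\Lambda=\dbar+\kappa\iota_\oC+[\dbar,N].
\]
Each of $N$, $\kappa\iota_\oC$ and $[\dbar,N]=-CL_{W''}$ maps $\cB$ into $C\cB$ and vanishes on $C\cB$. The product of any two of them is zero, so (\ref{conjugation}) applies to $D=\dbar+\kappa\iota_\oC$. For the last claim, apply (\ref{conjugation}) to $D=\dbar$ and $N=X\iota_\oC$.
\eproof

\section{Computation of the maps $d_r$}\label{computation}

We keep the data of Proposition \ref{line}. The kernel $\cR$ of $\iota_\oC$ is a subalgebra of $\cB$ preserved by $\dbar$, and $\cB=\orho\cR\oplus\cR$. Let $H$ be the bi-graded algebra $H(\cR,\dbar)$. The elements $\sigma$ and $\kappa$ define classes in $H$ of bi-degrees $(0,2)$ and $(1,1)$.

\begin{definition}
A $k$-chain is a sequence $x_0,\dots,x_k$ with $x_h\in H^{p+h,q-h}$ for some $p$ and $q$, such that
\[
\sigma x_0=0,\qquad\sigma x_h=\kappa x_{h-1}\quad(1\leq h\leq k).
\]
Let $I_k\subset H$ be spanned by $\sigma H$ and by the elements $\kappa x_h$, where $x_h$ is the last member of an $h$-chain and $h<k$.
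\end{definition}

\begin{lemma}\label{chains}
For $k\geq 0$, the differential $d_{k+1}$ in the spectral sequence of $\Lambda$ is non-zero if and only if $I_{k+1}\neq I_k$.
\end{lemma}
\bproof
By Proposition \ref{line} we may use the bi-complex $(\cB,\kappa\iota_\oC,\dbar)$. Its total differential sends $\orho x$ to $(\sigma+\kappa)x-\orho\dbar x$ for $x\in\cR$. Choose linear chain maps $\phi:H\to\cR$ and $\psi:\cR\to H$ which preserve bi-degrees and induce the identity in cohomology. They give maps of bi-complexes
\[
\orho\cR\oplus\cR\longleftarrow\orho H\oplus\cR\longrightarrow\orho H\oplus H,
\]
where $\orho x$ has differential $(\sigma+\kappa)\phi(x)$ in the middle term and $(\sigma+\kappa)x$ in the last. By the five lemma, both maps are isomorphisms on $E_1$.

In the last bi-complex, the vertical differential is $\orho x\mapsto\sigma x$ and the horizontal one is $\orho x\mapsto\kappa x$. Both vanish on $H$. Thus $E_{k+1}$ is the direct sum of $H/I_k$ and the span of those $\orho x_0$ for which $x_0$ begins a $k$-chain. The map $d_{k+1}$ vanishes on the first summand and sends $\orho x_0$ to $\pm\kappa x_k$ modulo $I_k$. Its image is $I_{k+1}/I_k$.
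\eproof

The next criterion detects a non-zero differential without a computation of $H$.

\begin{lemma}\label{pairing}
If $x_0,\dots,x_k$ and $x'_0,\dots,x'_k$ are $k$-chains and $\kappa x_kx'_0\neq 0$ in $H$, then $d_{k+1}\neq 0$.
\end{lemma}
\bproof
Multiplication by $x'_0$ annihilates $\sigma H$. If $t_0,\dots,t_h$ is an $h$-chain with $h<k$, then
\[
\kappa t_hx'_0=\sigma t_hx'_1=\kappa t_{h-1}x'_1=\dots=\kappa t_0x'_h=\sigma t_0x'_{h+1}=0.
\]
So $I_kx'_0=0$. It follows that $\kappa x_k$ is in $I_{k+1}$ but not in $I_k$.
\eproof

\section{The proof of Theorem \ref{positive}}

If $\dbar_\Lambda$ is equivalent to $\dbar$, both conclusions of Part 1 hold. By Proposition \ref{not a line}, we may therefore assume that $\liec$ is a complex line. Let $C$ span $\liec^{1,0}$. As $n\geq 2$, the algebra $\lieg/\liec$ has a non-zero central element, and any representative $W$ of it satisfies (\ref{data}).

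\medskip
\emph{Case 1.} Suppose that $\lieg$ is 2-step. Then every $W\in\lieg^{1,0}\setminus\CC C$ satisfies (\ref{data}). We use the alternative that appears in \cite{Poon} for abelian complex structures. Consider the sesquilinear form $h(V,X)=\rho([\overline X,V])$ on $\lieg^{1,0}/\CC C$. We have
\[
\dbar V=\alpha_V\wedge C\quad\mbox{with}\quad\alpha_V(\overline X)=h(V,X),
\qquad\mbox{and}\qquad\beta(\overline X)=-\overline{h(X,W)}.
\]
If $h$ is degenerate, we can choose $W$ so that $\beta=0$. If it is not, every $(0,1)$-form vanishing on $\oC$ is some $\alpha_V$, and $\kappa$ is exact. In either case Proposition \ref{line} shows that $\dbar_\Lambda$ is equivalent to $\dbar$.

\medskip
\emph{Case 2.} Suppose that $[\lieg^{1,0},\lieg^{0,1}]=0$. Take $W\in\lieg^{1,0}$ representing a non-zero central element of $\lieg^{1,0}/\CC C$. Then (\ref{data}) holds and $\beta=0$. This completes Part 1.

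\medskip
\emph{Case 3.} Suppose that $C\notin[\lieg^{1,0},\lieg^{1,0}]$. Choose $\rho$ to vanish on this commutator. Then $\sigma=0$, so $I_k=\kappa H$ for all $k\geq 1$. By Lemma \ref{chains}, the spectral sequence degenerates at $E_2$.

\medskip
\emph{Case 4.} Suppose that $n\leq 3$. If $\lieg/\liec$ is abelian, Case 1 applies. Otherwise $n=3$ and $\lieg/\liec$ is the algebra of the Kodaira surface. It has a basis of $(1,0)$-forms with $d\omega_1=0$ and $d\omega_2=\omega_1\wedge\oomega_1$ (see \cite{Salamon}). Let $X,V,C$ be dual to $\omega_1,\omega_2,\rho$, and take $W=V$. Modulo the center, $[X,\overline X]=\overline V-V$. Since $V$ commutes with $[\lieg,\lieg]$, we get $[V,\overline V]=0$. Thus $\beta$ is a multiple of $\oomega_1$, while $\sigma$ is a multiple of $\oomega_1\oomega_2$.

Let $x$ be the last member of a chain. By Lemma \ref{chains} it suffices to show that $\kappa x\in I_1$. This is clear if $\sigma x=0$. Otherwise $x$ has bi-degree $(p,0)$ and $\sigma x\in\kappa H$. Hence $p\geq 1$, and $\sigma x$ is exact in $\cR/C\cR$. This quotient is generated by $X,V,\oomega_1,\oomega_2$, and the only generator which is not closed is $X$, with $\dbar X=\oomega_1V$. As $\oomega_1\oomega_2XV$ is not exact there, $x$ is a scalar multiple of $V$ modulo $C$. So $\kappa x$ is a multiple of $C\oomega_1V=-\dbar(CX)$, and it vanishes in $H$.
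\eproof

\section{A family of 3-step nilmanifolds}\label{family}

Let $j$ run through a finite set. Take $(1,0)$-forms $a_j,b_j,v_j,\rho$, and write
\[
\alpha_j=\overline a_j,\qquad\beta_j=\overline b_j,\qquad w_j=\overline v_j.
\]
For each $j$, let $\gamma_j$ be either zero or one of the $\beta_i$. Let $\sigma$ be a 2-form in the $\alpha_i$ and $\beta_i$ with integer coefficients. Consider the structure equations
\begin{equation}\label{structure}
\begin{gathered}
da_j=db_j=0,\qquad dv_j=a_j\wedge b_j-a_j\wedge\overline a_j+b_j\wedge\overline b_j,\\
d\rho=\sum_j\bigl(v_j\wedge\overline a_j+\overline v_j\wedge b_j+\gamma_j\wedge a_j\bigr)+\overline\sigma.
\end{gathered}
\end{equation}
They satisfy $d^2=0$, because for each index
\[
dv\wedge\overline a+d\overline v\wedge b
=(ab\overline a+b\overline b\overline a)+(\overline a\overline bb+a\overline ab)=0.
\]
No $(0,2)$-form occurs on the right of (\ref{structure}). So these equations define a 3-step nilpotent Lie algebra with an integrable complex structure. The real and imaginary parts of the given forms define a rational structure preserved by $J$. By Malcev's criterion \cite{Malcev} there is a corresponding lattice, and we obtain a complex nilmanifold $M$.

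Let $-A_j,B_j,V_j,C$ be the basis dual to $a_j,b_j,v_j,\rho$. The vector $C$ is central, and $\dbar\orho=\sigma$, in agreement with (\ref{sigma kappa}). The algebra $\cR$ is the exterior algebra on $C$ and all $\alpha_j,\beta_j,w_j,V_j,A_j,B_j$. By (\ref{basic}), the elements $C,\alpha_j,\beta_j$ are closed, and
\begin{equation}\label{dbar on R}
\begin{aligned}
\dbar w_j&=\alpha_j\beta_j,&\qquad\dbar V_j&=\alpha_jC,\\
\dbar A_j&=\alpha_jV_j+\gamma_jC,&\dbar B_j&=\beta_jV_j-w_jC.
\end{aligned}
\end{equation}

\begin{proposition}\label{bivectors}
The holomorphic bivector fields on $M$ are exactly
\[
\Lambda=C\wedge\sum_jc_jV_j,\qquad c_j\in\CC.
\]
All of them are Poisson. If $\Lambda\neq 0$, the results of Section \ref{computation} apply to it with $\kappa=C\sum_jc_j\beta_j$.
\end{proposition}
\bproof
Let $\liet$ be the span of all $A_j,B_j$, and $\liev$ the span of all $V_j$. The map $\delta$ on $\liet$ given by $\delta A_j=\alpha_jV_j$ and $\delta B_j=\beta_jV_j$ is injective. A holomorphic bivector field is invariant, so it can be written as
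\[
\Lambda=\Lambda_1+\sum_jT_jV_j+TC+\Lambda_2+CV,
\]
with $\Lambda_1\in\wedge^2\liet$, $T_j,T\in\liet$, $\Lambda_2\in\wedge^2\liev$ and $V\in\liev$.

We decompose $\dbar\Lambda$ according to its bivector part. The component along $\liet\wedge\liev$ is obtained by applying $\delta$ to one slot of the skew tensor $\Lambda_1$. Hence $\Lambda_1=0$. The component along $\liet\wedge C$ is then $-\sum_jT_j\alpha_jC$, so all $T_j$ vanish. What remains is $(\delta T)C+\dbar\Lambda_2=0$. The first term is a combination of the $\alpha_jV_jC$ and $\beta_jV_jC$, whereas $\dbar(V_iV_j)=(\alpha_jV_i-\alpha_iV_j)C$ for $i\neq j$. Therefore $T=0$ and $\Lambda_2=0$.

Conversely, a non-zero $W=\sum_jc_jV_j$ satisfies (\ref{data}), so Proposition \ref{line} applies. By (\ref{structure}), $\beta=\iota_Wd\orho=\sum_jc_j\beta_j$.
\eproof

We write $x\equiv y$ when $x-y$ is exact in $\cR$. A closed element \emph{kills} another if their product is exact. Put $\nu_j=\alpha_j\beta_jw_jV_jA_jB_j$. In (\ref{dbar on R}), the differential of each generator is a sum of products of two other generators. Hence $\dbar$ vanishes in the degree below the top one, and
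\begin{equation}\label{top}
C\prod_j\nu_j\not\equiv 0.
\end{equation}

For each index $j$, which we suppress, define the bi-homogeneous elements
\begin{gather*}
z=\alpha V,\qquad s=\tfrac12(\alpha B-wV),\qquad m=wB,\qquad y=s+\beta A,\qquad\zeta=zm,\\
\xi=(z-\gamma C)A,\qquad\eta=\beta m,\qquad P=\zeta A.
\end{gather*}
Those in the first line are even and those in the second are odd. We have $z^2=zs=0$, and (\ref{dbar on R}) gives
\[
\dbar z=0,\qquad\dbar s=\beta z,\qquad\dbar m=-2\beta s,\qquad\dbar A=z+\gamma C.
\]
It follows that $\xi$, $\eta$ and $\zeta$ are closed, and that
\begin{gather}
\dbar y=-\beta\gamma C,\qquad\dbar P=\zeta\gamma C,\qquad\dbar m=-2\beta y,\label{id1}\\
\dbar(sA)=\beta\xi+y\gamma C,\qquad\dbar(\eta A)=-\beta\zeta-\eta\gamma C,\label{id2}\\
\dbar(mA)=-2\beta sA+\zeta+m\gamma C.\label{id3}
\end{gather}
We also record the products
\begin{equation}\label{products}
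C\xi\eta=\pm C\nu,\qquad Cy\zeta=\pm C\nu,\qquad C\beta P=\pm C\nu.
\end{equation}

\section{The proof of Theorem \ref{negative}}

By a \emph{unit} we mean three indices, denoted for the moment by $1,2,3$, with
\[
\gamma_1=0,\qquad\gamma_2=\beta_1,\qquad\gamma_3=0.
\]
Each unit will contribute the term $\alpha_3\beta_2$ to $\sigma$. Put $\nu=\nu_1\nu_2\nu_3$.

Our chains will be products with one factor from each unit. One unit will supply a non-zero coefficient of $\kappa$, and $k$ further units will each add one step to the chain. All other units will be inactive. The first lemma provides the factors for the inactive units and for the distinguished one.

\begin{lemma}\label{passive}
\begin{enumerate}
\item The elements $O=\eta_1\eta_2\eta_3$ and $O'=\xi_1\xi_2\xi_3$ are closed, and they are killed by $\beta_1$, $\beta_2$ and $\beta_3$. Moreover, $COO'=\pm C\nu$.
\item The elements
\begin{align*}
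F_1&=\beta_3,& F_2&=\xi_1\beta_3,& F_3&=\eta_1\eta_2,\\
F'_1&=P_1\xi_2\eta_2P_3,& F'_2&=\eta_1P_2P_3,& F'_3&=\xi_1\xi_2P_3
\end{align*}
are closed. Both $F_j$ and $F'_j$ are killed by $\alpha_3\beta_2$, and by $\beta_i$ for $i<j$. Moreover, $C\beta_jF_jF'_j=\pm C\nu$.
\end{enumerate}
\end{lemma}
\bproof
By (\ref{id1}), $P_1$ and $P_3$ are closed, and so is $\eta_1P_2$ because $\beta_1$ divides $\eta_1$. Clearly $\beta_i\eta_i=0$. By (\ref{id2}), $\beta_1\xi_1$ and $\beta_3\xi_3$ are exact. Also
\[
\beta_2\xi_2\xi_1\equiv-y_2\beta_1C\xi_1\equiv 0,
\]
since $y_2C$ is closed. This proves all claims about the $\beta_i$. It also shows that $\alpha_3\beta_2$ kills $F_3$ and $F'_3$. The other four elements are killed by $\alpha_3$, as $\alpha_3\beta_3=\dbar w_3$ and $\alpha_3P_3=0$. The products follow from (\ref{products}).
\eproof

The factors which lengthen the chains are
\begin{align*}
X&=(y_1y_2+\tfrac12\beta_2m_1C)\eta_3,& Q&=\eta_1\beta_2\eta_3,\\
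X'&=\chi\xi_3,& Q'&=\zeta_1\zeta_2\xi_3,
\end{align*}
where $\chi=s_1A_1\zeta_2C-\xi_1P_2$. We also need the correction term $K=\chi CV_3A_3$.

\begin{lemma}\label{active}
The elements $X,Q,X',Q',K$ are closed and bi-homogeneous, and $CXQ'=\pm C\nu$. They have the following properties.
\begin{enumerate}
\item $\beta_1X\equiv CQ$ and $\beta_1Q=0$. Both $X$ and $Q$ are killed by $\beta_2$ and $\beta_3$.
\item $\beta_1X'\equiv CQ'$ and $\beta_1Q'\equiv\beta_2Q'\equiv 0$. Both $X'$ and $Q'$ are killed by $\alpha_3$ and $\beta_3$.
\item $CK=0$, $\beta_1K\equiv 0$ and $\alpha_3\beta_2K=\pm C\beta_2X'$.
\end{enumerate}
\end{lemma}
\bproof
Bi-homogeneity is clear from the definitions, and the product follows from (\ref{products}). The elements $Q$ and $Q'$ are products of closed elements.

By (\ref{id1}), $\dbar(y_1y_2)=-\beta_2\beta_1y_1C$ and $\dbar(\beta_2m_1C)=2\beta_2\beta_1y_1C$. So $X$ is closed. Next,
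\[
\dbar(m_1y_2)=-2\beta_1y_1y_2+\eta_1\beta_2C.
\]
Hence $\beta_1(y_1y_2+\frac12\beta_2m_1C)\equiv\eta_1\beta_2C$, which gives $\beta_1X\equiv CQ$. Also $\beta_2X=-\frac12\dbar(y_1m_2\eta_3)$. The remaining products in Part 1 contain a repeated generator.

By (\ref{id1}) and (\ref{id2}), both $\dbar(s_1A_1\zeta_2C)$ and $\dbar(\xi_1P_2)$ are equal to $\beta_1\xi_1\zeta_2C$. So $\chi$ and $X'$ are closed. From
\[
\dbar(s_1A_1P_2)=\beta_1\xi_1P_2+\beta_1s_1A_1\zeta_2C
\]
and (\ref{id3}), we obtain
\begin{equation}\label{chi}
\beta_1\chi\equiv 2\beta_1s_1A_1\zeta_2C\equiv C\zeta_1\zeta_2.
\end{equation}
Thus $\beta_1X'\equiv CQ'$. By (\ref{id2}), $\beta_1\zeta_1\equiv 0$ and $\beta_2\zeta_2\zeta_1\equiv-\eta_2\beta_1C\zeta_1\equiv 0$. Both $\alpha_3$ and $\beta_3$ kill $\xi_3=\alpha_3V_3A_3$. This proves Part 2.

Finally, $CV_3A_3$ is closed by (\ref{dbar on R}), so $K$ is closed. Part 3 follows from (\ref{chi}) and $\xi_3=\alpha_3V_3A_3$.
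\eproof

We now define the manifold. Take nine disjoint sets $\cU_{i,j}$ of $r$ units each, where $i\in\mathbb{Z}/3$ and $j\in\{1,2,3\}$. Put $\cU_i=\cup_j\cU_{i,j}$. The indices of a unit $u$ are written $(u,1),(u,2),(u,3)$. Set
\begin{equation}\label{sigma}
\sigma=\sum_u\alpha_{u,3}\beta_{u,2}+\sum_{i,j}e_{i,j}f_{i,j},
\end{equation}
where
\[
e_{i,j}=\sum_{u\in\cU_{i,j}}\beta_{u,1},\qquad f_{i,j}=\sum_{u\in\cU_{i-1}}\beta_{u,j}.
\]
There are $27r$ indices, so the nilmanifold $M$ given by (\ref{structure}) has complex dimension $81r+1$. By Proposition \ref{bivectors}, its holomorphic Poisson structures form a vector space of dimension $27r$.

Fix a non-zero one, with coefficients $c_{u,j}$, and fix $k$ with $0\leq k\leq r$. We construct two $k$-chains to which Lemma \ref{pairing} applies.

\medskip
\emph{Step 1. Localization.} Choose a unit $u_0\in\cU_i$ with a non-zero coefficient. Let $j$ be the largest number such that $c_{u_0,j}\neq 0$. Rescale $\Lambda$ so that $c_{u_0,j}=1$, and write $\beta_*=\beta_{u_0,j}$. Choose distinct units $u_1,\dots,u_k$ in $\cU_{i+1,j}$, and put $e=\sum_{l=1}^k\beta_{u_l,1}$. Call all units other than $u_0,\dots,u_k$ inactive.

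Let $\Omega$ be the product of the element $F_j$ of $u_0$ and the elements $O$ of all inactive units. Define $\Omega'$ in the same way from $F'_j$ and $O'$. We claim that
\begin{equation}\label{local}
\begin{aligned}
\sigma\Omega&\equiv\Bigl(e\beta_*+\sum_{l=1}^k\alpha_{u_l,3}\beta_{u_l,2}\Bigr)\Omega,\\
\kappa\Omega&\equiv C\Bigl(\beta_*+\sum_{l=1}^k\sum_{t=1}^3c_{u_l,t}\beta_{u_l,t}\Bigr)\Omega,
\end{aligned}
\end{equation}
and that the same relations hold for $\Omega'$.

The second relation follows from Lemma \ref{passive} and the choice of $j$. That lemma also removes the terms $\alpha_{u,3}\beta_{u,2}$ of (\ref{sigma}) for $u=u_0$ and for inactive $u$. It remains to examine the nine products in (\ref{sigma}). All units of $\cU_{i-1}$ are inactive, so $f_{i,t}$ and $e_{i-1,t}$ kill $\Omega$ for every $t$. For $t\neq j$, all units of $\cU_{i+1,t}$ are inactive, so $e_{i+1,t}$ kills $\Omega$. The only product left is $e_{i+1,j}f_{i+1,j}$, and it acts on $\Omega$ as $e\beta_*$. The argument for $\Omega'$ is identical.

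\medskip
\emph{Step 2. The first chain.} Consider the ordered products of $k$ factors in which the $l$-th factor is either the element $X$ or the element $Q$ of the unit $u_l$. Let $S_h$ be $h!$ times the sum of those products which have exactly $h$ factors $Q$. In particular $S_{k+1}=0$, and $S_0=1$ when $k=0$.

Part 1 of Lemma \ref{active} gives $eS_h\equiv CS_{h+1}$. No signs appear, since moving $\beta_{u_l,1}$ to the $l$-th factor and moving $C$ back produce the same sign. Together with (\ref{local}) and $C^2=0$, the same part of the lemma gives
\[
\sigma S_h\Omega\equiv C\beta_*S_{h+1}\Omega,\qquad\kappa S_h\Omega\equiv C\beta_*S_h\Omega.
\]
Therefore the classes $x_h$ of $S_{k-h}\Omega$, for $0\leq h\leq k$, form a $k$-chain.

\medskip
\emph{Step 3. The second chain.} Define $S'_h$ in the same way from $X'$ and $Q'$. Part 2 of Lemma \ref{active} gives
\[
\sigma S'_h\Omega'\equiv C\beta_*S'_{h+1}\Omega',\qquad
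\kappa S'_h\Omega'\equiv C\beta_*S'_h\Omega'+\sum_{l=1}^kc_{u_l,2}\,C\beta_{u_l,2}S'_h\Omega'.
\]
Up to exact terms, the last sum is a combination of elements $C\beta_{u_l,2}\Pi\Omega'$, where $\Pi$ is one of the products in $S'_h$ and its $l$-th factor is $X'$.

Let $\widetilde\Pi$ be obtained from $\Pi$ by replacing this factor by $K$. Then $e\widetilde\Pi\equiv 0$. Indeed $\beta_{u_l,1}$ kills $K$, and each other summand of $e$ either kills its own factor or produces a factor $C$, which annihilates $K$. For $l'\neq l$, the form $\alpha_{u_{l'},3}$ kills $\widetilde\Pi$. By (\ref{local}) and Part 3 of Lemma \ref{active},
\[
\sigma\widetilde\Pi\Omega'\equiv\alpha_{u_l,3}\beta_{u_l,2}\widetilde\Pi\Omega'=\pm C\beta_{u_l,2}\Pi\Omega',
\qquad\kappa\widetilde\Pi\Omega'=0.
\]
Hence there are closed elements $K_h$ with
\[
\kappa S'_h\Omega'\equiv C\beta_*S'_h\Omega'+\sigma K_h,\qquad\kappa K_h=0.
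\]
The bi-degree of $K_h$ is that of $S'_h\Omega'$ plus $(1,-1)$. It follows that the classes
\[
x'_0=[S'_k\Omega'],\qquad x'_h=[S'_{k-h}\Omega'+K_{k-h+1}]\quad(1\leq h\leq k)
\]
form a $k$-chain.

\medskip
\emph{Step 4. The product.} All factors of $S_0$ are $X$, and all factors of $S'_k$ are $Q'$. By the product formulas in Lemmas \ref{passive} and \ref{active}, the class $\kappa x_kx'_0$ is represented by
\[
C\beta_*S_0\Omega S'_k\Omega'=\pm k!\,C\prod_{u,t}\nu_{u,t}.
\]
It is non-zero by (\ref{top}). Lemma \ref{pairing} shows that $d_{k+1}\neq 0$, and Theorem \ref{negative} is proved.
\eproof

\section{Examples}

We first check that $E_2$ cannot be replaced by $E_1$ in Part 2 of Theorem \ref{positive}. Examples in which a particular Poisson structure has $d_1\neq 0$ are given in \cite{PS1, PS2}. Here we need this for all non-zero Poisson structures. Consider the 3-step nilmanifold with the abelian complex structure
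\[
d\omega_1=0,\qquad d\omega_2=\omega_1\wedge\oomega_1,\qquad d\rho=\omega_1\wedge\oomega_2.
\]
For the dual basis $X,V,C$ we have $\dbar X=\oomega_1V+\oomega_2C$ and $\dbar V=\dbar C=0$. The elements $\dbar(XV)=\oomega_2CV$ and $\dbar(XC)=\oomega_1VC$ are independent. So $\Lambda=C\wedge V$ spans the holomorphic bivector fields. The form $\orho$ is $\dbar$-closed, and $\adL\orho=-C\oomega_1$ is not a multiple of $\dbar X$. Hence $d_1\neq 0$.

\medskip

If one only asks for $d_2\neq 0$, there is an example smaller than those in Theorem \ref{negative}.

\begin{proposition}
There is a 3-step complex nilmanifold of complex dimension $19$ on which $d_2\neq 0$ for every non-zero holomorphic Poisson structure.
\end{proposition}
\bproof
In Section \ref{family}, let $j\in\mathbb{Z}/6$, $\gamma_j=\beta_{j+1}$ and $\sigma=\beta_0\beta_3+\beta_1\beta_4+\beta_2\beta_5$. A cyclic shift of the indices changes only the signs in $\sigma$, which play no role below. So we may assume that $c_3=1$.

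Put $\Omega=\xi_2\xi_4\xi_5$ and $\Omega'=P_1P_3\eta_2\eta_4\eta_5$. The latter is closed by (\ref{id1}). By (\ref{id2}), $\beta_j\xi_j\equiv Cy_j\beta_{j+1}$, and $Cy_j$ is closed. Applying this relation once or twice shows that $C\beta_2$, $C\beta_5$, $\beta_4$ and $\beta_2\beta_5$ kill $\Omega$. They clearly kill $\Omega'$. Thus on both elements, $\sigma$ acts as $\pm\beta_0\beta_3$ and $\kappa$ acts as $C(c_0\beta_0+c_1\beta_1+\beta_3)$.

By (\ref{id1}) and (\ref{id2}), with suitable signs the pairs
\[
(x_0,x_1)=(y_0\beta_1\Omega,\ \pm\xi_0\Omega),\qquad(x'_0,x'_1)=(\eta_0\beta_1\Omega',\ \pm\zeta_0\Omega')
\]
represent 1-chains. By (\ref{products}), $\kappa x_1x'_0=\pm C\prod_j\nu_j$. Now apply (\ref{top}) and Lemma \ref{pairing}.
\eproof

Together with Theorem \ref{positive}, this shows that the least complex dimension in which the conclusion of \cite[Theorem 2]{CFP} can fail for a general invariant complex structure lies between $4$ and $19$. We have not determined it.

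\begin{thebibliography}{99}

\bibitem{BDV} M.~L.~Barberis, I.~G.~Dotti and M.~Verbitsky, \emph{Canonical bundles of complex nilmanifolds, with applications to hypercomplex geometry}, Math. Res. Lett. \textbf{16} (2009), 331--347.

\bibitem{BR} L.~Bigalke and S.~Rollenske, \emph{The Fr\"olicher spectral sequence can be arbitrarily non degenerate}, arXiv:0709.0481.

\bibitem{CG} G.~R.~Cavalcanti and M.~Gualtieri, \emph{Generalized complex structures on nilmanifolds}, J. Symplectic Geom. \textbf{2} (2004), 393--410.

\bibitem{CFP} Z.~Chen, A.~Fino and Y.~S.~Poon, \emph{Holomorphic Poisson structures and its cohomology on nilmanifolds}, arXiv:1509.01115.

\bibitem{CGP} Z.~Chen, D.~Grandini and Y.~S.~Poon, \emph{Holomorphic Poisson cohomology}, arXiv:1408.0448.

\bibitem{CF} S.~Console and A.~Fino, \emph{Dolbeault cohomology of compact nilmanifolds}, Transform. Groups \textbf{6} (2001), 111--124.

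\bibitem{HST} K.~Hasegawa, L.~Sillari and A.~Tomassini, \emph{Invariant forms compute the Dolbeault cohomology of complex nilmanifolds}, preprint (2026), arXiv:2607.26786.

\bibitem{LSX} C.~Laurent-Gengoux, M.~Sti\'enon and P.~Xu, \emph{Holomorphic Poisson manifolds and holomorphic Lie algebroids}, arXiv:0707.4253.

\bibitem{Malcev} A.~I.~Malcev, \emph{On a class of homogeneous spaces}, Amer. Math. Soc. Translation \textbf{39} (1951).

\bibitem{Poon} Y.~S.~Poon, \emph{Degeneracy of holomorphic Poisson spectral sequence}, arXiv:1611.08637.

\bibitem{PS1} Y.~S.~Poon and J.~Simanyi, \emph{A Hodge-type decomposition of holomorphic Poisson cohomology on nilmanifolds}, arXiv:1710.10950.

\bibitem{PS2} Y.~S.~Poon and J.~Simanyi, \emph{Algebraic structure of holomorphic Poisson cohomology on nilmanifolds}, arXiv:1809.03660.

\bibitem{Salamon} S.~M.~Salamon, \emph{Complex structures on nilpotent Lie algebras}, J. Pure Appl. Algebra \textbf{157} (2001), 311--333.

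\end{thebibliography}

\end{document}
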